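\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\ud}{\,\mathrm d}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\textbf{On the existence of expansive solutions to the $N$-body problem with non-minimal limit shapes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study half entire parabolic and hyperbolic-parabolic solutions of the Newtonian $N$-body problem in $\R^d$, $d\ge2$, with prescribed initial configuration, asymptotic velocity and limit shape of each cluster. Such solutions are known to exist when the limit shapes are minimal central configurations. We remove this hypothesis in two situations. If each limit shape lies in a hyperplane or has at most $d+1$ bodies, action minimizing solutions exist exactly when the non-spiraling condition holds. For clusters of three bodies, solutions exist with no condition on the limit shape or on the masses. In particular, every collisionless configuration of three bodies is the starting point of a parabolic motion asymptotic to any prescribed central configuration. We also determine the optimal exponent of the remainder.
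\end{abstract}

\section{Introduction and main results}

This paper concerns half entire solutions of the gravitational $N$-body problem in $\R^d$, $d\ge2$, along which all mutual distances diverge. The possible behaviours of these expansive motions at infinity were described by Chazy \cite{Chazy} and by Marchal and Saari \cite{MS}. The converse question is which behaviours can be reached from a given initial configuration. It has been studied by variational methods for parabolic motions \cite{MV09,PSM}, hyperbolic motions \cite{MV20} and hyperbolic-parabolic motions \cite{Burgos,PT}.

Fix masses $m_1,\dots,m_N>0$. Let $\X$ be the space of configurations $x=(x_1,\dots,x_N)\in\R^{dN}$ with $\sum m_ix_i=0$, let $\Omega$ be the set of collisionless ones, and let $\Delta=\X\setminus\Omega$. We write $x_{ij}=x_i-x_j$. Norms, gradients and Hessians on $\X$ refer to the mass scalar product $\langle x,y\rangle=\sum m_i\,x_i\cdot y_i$. Newton's equations are then
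\begin{equation}\label{newton}
\ddot x=\nabla U(x),\qquad U(x)=\sum_{i<j}\frac{m_im_j}{|x_{ij}|}.
\end{equation}

Let $a\in\Delta$, possibly $a=0$. A \emph{cluster} of $a$ is a class of the relation $a_i=a_j$ with at least two elements. For a cluster $K$, let $\X_K\subset\X$ consist of the configurations with $x_i=0$ for $i\notin K$, and let $U_K$ be the part of $U$ coming from pairs in $K$. A \emph{normalized central configuration} of $K$ is a critical point of $U_K$ on the unit sphere of $\X_K$. It is \emph{minimal} if it is a global minimum.

\begin{defn}
A \emph{profile} $(a,b)$ consists of $a\in\Delta$ and a normalized central configuration $b^K$ for each cluster $K$ of $a$. We put
\[
r(t)=\sum_K\beta_Kb^Kt^{2/3},\qquad \beta_K^3=\tfrac92U_K(b^K).
\]
A motion has profile $(a,b)$ if $x(t)=at+r(t)+o(t^{2/3})$ as $t\to+\infty$. It is parabolic if $a=0$ and hyperbolic-parabolic otherwise.
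\end{defn}

Our starting point is the following result, whose parabolic case goes back to \cite{MV09,PSM}.

\begin{thm}[Polimeni and Terracini \cite{PT}]\label{thmPT}
Suppose that every $b^K$ is minimal. For every $x^0\in\X$ there is a free-time minimizer $x:[1,+\infty)\to\X$, collisionless for $t>1$, with $x(1)=x^0$ and $x(t)=at+r(t)+O(t^\nu)$ for every $\nu>1/3$.
\end{thm}

Berti, Polimeni and Terracini \cite{BPT} and Wu \cite{Wu2} extended this theorem to other homogeneous potentials. Wu also improved the remainder to $O(t^{1/3})$ and obtained a full expansion. Yang and Zhang \cite{YZ} proved uniqueness of the parabolic minimizer for almost every $x^0$. All these results assume that the $b^K$ are minimal. Without this assumption, the existence results known to us are local at infinity. For instance, Boscaggin, Dambrosio, Feltrin and Terracini \cite{BDFT} treat parabolic motions starting far away in a narrow cone, under a spectral condition due to Barutello and Secchi \cite{BS}.

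We measure the failure of minimality by two numbers.

\begin{defn}
Let $b$ be a normalized central configuration of a cluster $K$. We define $\kappa_0(b)$ by requiring that $-\kappa_0(b)U_K(b)$ be the smallest eigenvalue of $\nabla^2U_K(b)$. We let $\kappa(b)$ be the least constant $\kappa$ such that
\begin{equation}\label{kappa}
U_K(b+\psi)\ge U_K(b)+\langle\nabla U_K(b),\psi\rangle-\frac\kappa2U_K(b)\|\psi\|^2\qquad\text{for all }\psi\in\X_K.
\end{equation}
For a profile, $\kappa_0$ and $\kappa$ denote the maxima of these numbers over the clusters, and
\[
\sigma=\operatorname{Re}\Big(\frac12-\frac16\sqrt{9-8\kappa_0}\Big).
\]
\end{defn}

The inequality $\kappa_0(b)\le9/8$ is the \emph{non-spiraling condition}, and its strict form is the one used in \cite{BDFT}. It involves only the Hessian, whereas \eqref{kappa} is global. Nevertheless the two numbers often agree.

\begin{prop}\label{propkappa}
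We always have $1\le\kappa_0(b)\le\kappa(b)<+\infty$. If $b$ is minimal, then $\kappa(b)=1$. If the bodies of $K$ lie in a hyperplane of $\R^d$, or if $|K|\le d+1$, then $\kappa(b)=\kappa_0(b)$.
\end{prop}

Our first theorem concerns minimizing solutions. It contains Theorem \ref{thmPT} as the case $\kappa=1$, where $\sigma=1/3$.

\begin{thm}\label{thmA}
Let $(a,b)$ be a profile with $\kappa\le9/8$. For every $x^0\in\X$ there is a free-time minimizer $x:[1,+\infty)\to\X$ at energy $\|a\|^2/2$, collisionless for $t>1$, such that
\begin{equation}\label{expansion}
x(1)=x^0,\qquad x(t)=at+r(t)+O(t^\sigma)\quad\text{as }t\to+\infty.
\end{equation}
If $\kappa_0>9/8$, no motion with profile $(a,b)$ is a free-time minimizer.
\end{thm}

The last assertion is the familiar second variation argument of \cite{BS,MMS}. Together with Proposition \ref{propkappa}, the theorem gives an exact criterion.

\begin{cor}\label{corA}
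Suppose that each $b^K$ lies in a hyperplane or has at most $d+1$ bodies. Then free-time minimizers with profile $(a,b)$ exist if and only if $\kappa_0\le9/8$, and in that case they exist from every initial configuration. When $a=0$, the homothetic motion $r$ is itself a free-time minimizer if and only if $\kappa_0\le9/8$.
\end{cor}

This covers all collinear configurations, all planar configurations in $\R^3$, and all profiles when $d\ge N-1$. Remark \ref{examples} gives non-minimal examples with $\kappa<9/8$ for every $N\ge3$. Moeckel, Montgomery and S\'anchez Morgado \cite{MMS} asked whether Euler's homothetic parabolic motions are free-time minimizers, and proved that they are not in the spiraling case. Corollary \ref{corA} shows that they are in all the remaining cases.

Beyond the threshold $9/8$, minimization cannot produce the solutions. Our main theorem shows that for clusters of three bodies they exist all the same.

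\begin{thm}\label{thmB}
Let $(a,b)$ be a profile in which each cluster either has three bodies or satisfies $\kappa(b^K)<9/8$. For every $x^0\in\Omega$ there is a solution $x:[1,+\infty)\to\Omega$ of \eqref{newton} satisfying \eqref{expansion}. If $\kappa_0(b^K)=9/8$ for some $K$, the remainder is to be replaced by $O(t^{1/2}\log t)$. If $\kappa_0\ge9/8$, there are infinitely many such solutions.
\end{thm}

\begin{cor}\label{corB}
If no cluster has more than three bodies, then for all masses every profile is attained from every collisionless initial configuration. This applies to all profiles when $N=3$, and to all hyperbolic-parabolic profiles when $N=4$.
\end{cor}

The exponent in both theorems is the right one.

\begin{prop}\label{propopt}
For every profile and every $\nu<\sigma$, the initial configurations of the solutions $x:[1,+\infty)\to\Omega$ with $x(t)=at+r(t)+O(t^\nu)$ form a Lebesgue null set.
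\end{prop}

One would like Corollary \ref{corB} to hold for clusters of any size. We neither prove nor disprove this: clusters of four or more bodies with $\kappa(b^K)>9/8$ are not covered. Also, Theorem \ref{thmB} excludes collisions in $x^0$, while Theorem \ref{thmA} allows them.

Theorem \ref{thmA} is proved by minimizing the renormalized action of \cite{PT}, rewritten so that it remains coercive at the critical constant of Hardy's inequality. For Theorem \ref{thmB}, a spiraling triple is first sent along a minimizer towards an equilateral shape. At a very large time it is transferred to the collinear shape along a heteroclinic orbit of the three-body problem. Section \ref{sec:connection} constructs this orbit, and Section \ref{sec:gluing} joins the two pieces by a Conley index argument. No nondegeneracy of the minimizers and no transversality of the heteroclinic orbit is assumed.

\section{The variational setting}

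The Lagrangian is $L(x,\dot x)=\frac12\|\dot x\|^2+U(x)$. A curve is a \emph{free-time minimizer at energy $h$} if each of its compact arcs minimizes $\int(L+h)\ud t$ among all curves with the same ends and arbitrary duration.

\begin{thm}[Marchal \cite{Marchal}, Chenciner \cite{Chenciner}, Ferrario and Terracini \cite{FT}]\label{marchal}
For $d\ge2$, a minimizer of $\int L\ud t$ with fixed ends and fixed duration has no collisions at interior times.
\end{thm}

We also use Hardy's inequality. If $t_0>0$, $\psi(t_0)=0$ and $\dot\psi\in L^2(t_0,+\infty)$, then
\begin{equation}\label{hardy}
\int_{t_0}^{+\infty}\frac{\|\psi\|^2}{t^2}\ud t\le4\|\dot\psi\|_{L^2}^2,\qquad \|\psi(t)\|\le\sqrt t\,\|\dot\psi\|_{L^2}.
\end{equation}

Fix a profile. The spaces $\X_K$ are orthogonal to each other and to $a$. Write $U=U_a+V$, where $U_a=\sum_KU_K$. Then $U_a(at+y)=U_a(y)$ and $\ddot r=\nabla U_a(r)$. The function $V$ is smooth near $a$ and homogeneous of degree $-1$, so $\nabla^kV(at+y)=O(t^{-1-k})$ when $y=o(t)$. We look for solutions $x=at+r+\varphi$.

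\begin{defn}[Renormalized action]\label{defA}
Assume $\kappa\le9/8$. Let $\mathcal H$ be the set of $\varphi\in H^1_{loc}([1,+\infty),\X)$ with $\varphi(1)=x^0-a-r(1)$ and
\[
[\varphi]^2:=\int_1^{+\infty}\Big\|\dot\varphi-\frac{\varphi}{2t}\Big\|^2\ud t<+\infty.
\]
For $\varphi\in\mathcal H$ we put
\begin{gather*}
\A(\varphi)=\frac12[\varphi]^2+\int_1^{+\infty}\big(P(t,\varphi)+V(at+r+\varphi)-V(at)\big)\ud t,\\
P(t,\varphi)=U_a(r+\varphi)-U_a(r)-\langle\nabla U_a(r),\varphi\rangle+\frac{\|\varphi\|^2}{8t^2}.
\end{gather*}
\end{defn}

Up to a function of $t$ alone, the full integrand of $\A$ is
\begin{equation}\label{null}
L(x,\dot x)-\frac{\mathrm d}{\mathrm dt}\Big(\langle a+\dot r,\varphi\rangle+\frac{\|\varphi\|^2}{4t}\Big).
\end{equation}
When $\dot\varphi\in L^2$ we have $\|\varphi\|^2/t\to0$, and $\A$ is the functional of \cite{PT} up to a constant.

We now collect three tools for the analysis at infinity. The operator $Q=t^2\nabla^2U_a(r(t))$ does not depend on $t$, and its smallest eigenvalue is $-\frac29\kappa_0$. The \emph{exponents} of a symmetric operator $Q$ are the roots of $\lambda(\lambda-1)=\mu$, where $\mu$ runs over its eigenvalues with multiplicity. They come in pairs $\lambda,1-\lambda$. For our $Q$, the largest real part of an exponent that does not exceed $1/2$ is $\sigma$. Let $C^k_\nu$ be the space of $C^k$ functions with finite norm $\sup_t\sum_{j\le k}t^{j-\nu}\|\varphi^{(j)}(t)\|$. By interpolation, $\varphi\in C^0_\nu$ and $\ddot\varphi\in C^0_{\nu-2}$ imply $\varphi\in C^2_\nu$.

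\begin{lem}\label{linear}
Let $B$ be continuous on $[1,+\infty)$ with $t^2B(t)\to Q$, and let $\nu$ not be the real part of an exponent of $Q$. Then $\varphi\mapsto\ddot\varphi-B\varphi$ maps $C^2_\nu$ onto $C^0_{\nu-2}$. The dimension of its kernel is the number of exponents with real part less than $\nu$. The same holds on $(0,1]$ if $t^2B(t)\to Q$ as $t\to0$, counting the exponents with real part greater than $\nu$.
\end{lem}

\begin{proof}
Put $t=e^\tau$ and $\varphi=e^{\nu\tau}w$. For $B=Q/t^2$ we obtain a system with constant coefficients and no imaginary eigenvalue, acting on bounded functions on a half line. In this case the statement is standard. Surjectivity and the dimension of the kernel persist under perturbations of small norm, so they hold for $B$ on $[T,+\infty)$ with $T$ large. Solutions extend uniquely to $[1,T]$. The case of $(0,1]$ is identical.
\end{proof}

\begin{lem}\label{bootstrap}
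Let $x=at+r+\varphi$ solve \eqref{newton} for large $t$, with $\varphi=O(t^\nu)$ and $\sigma<\nu<2/3$. Suppose that no exponent has real part in $(\sigma,\nu]$. Then $\dot x\to a$ and $\varphi=O(t^\sigma)$, unless $-1/4$ is an eigenvalue of $Q$. In that case $\dot x\to a$ and $\varphi=w\,t^{1/2}\log t+O(t^{1/2})$ for some $w\in\X$.
\end{lem}

\begin{proof}
Taylor's formula gives $\ddot\varphi-t^{-2}Q\varphi=O(t^{2\nu-8/3})+O(t^{-2})$. In particular $\varphi\in C^2_\nu$, so $\dot x\to a$. Choose $\nu'$, not the real part of an exponent, with $\max\{2\nu-2/3,0\}<\nu'<\nu$. By Lemma \ref{linear}, $\varphi=\varphi_0+O(t^{\nu'})$, where $t^2\ddot\varphi_0=Q\varphi_0$ and $\varphi_0=O(t^\nu)$. Only exponents with real part at most $\sigma$ occur in $\varphi_0$, so $\varphi_0$ has the form claimed for $\varphi$. Hence $\nu$ can be replaced by any smaller number exceeding $\max\{2\nu-2/3,\sigma\}$. After finitely many steps we can take $\nu'<\sigma$.
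\end{proof}

From now on we fix $\nu_-=\frac12-2\delta_0$ and $\nu_+=\frac12+\delta_0$. Here $0<\delta_0<1/24$ is so small that no exponent has real part in $[\nu_-,1-\nu_-]\setminus\{1/2\}$. Thus
\begin{equation}\label{weights}
\nu_-+\nu_+<1,\qquad 2\nu_+-\tfrac23<\nu_-.
\end{equation}

Let $\bar q$ be a collisionless solution of $\ddot q=\nabla U_a(q)$ on $[1,+\infty)$ with $\bar q-r\in C^2_{\nu_+}$. Its Jacobi fields form a symplectic space for the Wronskian $\omega(\zeta_1,\zeta_2)=\langle\zeta_1,\dot\zeta_2\rangle-\langle\dot\zeta_1,\zeta_2\rangle$. We identify them with their initial data. Let $\J^\pm$ consist of the Jacobi fields in $C^2_{\nu_\pm}$. By \eqref{weights}, $\omega(\J^-,\J^+)=0$. By Lemma \ref{linear}, the two dimensions are complementary. Therefore
\begin{equation}\label{duality}
\J^+=(\J^-)^\omega,\qquad \J^-\subset\J^+.
\end{equation}

\begin{lem}\label{terminal}
Let $\J\supset\J^-$ be a Lagrangian space of Jacobi fields, and write $\J=\J'\oplus\J^-$. For small $\varepsilon$, consider the solutions of
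\begin{equation}\label{scaled}
\ddot q=\nabla U_a(q)+\varepsilon^2\nabla V(as+\varepsilon q),\qquad s\ge1,
\end{equation}
of the form $q=\bar q+\zeta+\varphi$, with $\zeta\in\J'$ and $\varphi\in C^2_{\nu_-}$ small. Their initial data form a Lagrangian submanifold $\LL_\varepsilon$ that depends smoothly on $\varepsilon$. The tangent space of $\LL_0$ at $\bar q$ is $\J$.
\end{lem}

\begin{proof}
By \eqref{duality}, $\J'\subset C^2_{\nu_+}$. The terms of $\nabla U_a(q)$ of order at least two in $\zeta+\varphi$ are $O(s^{2\nu_+-8/3})$. The last term of \eqref{scaled} equals $\varepsilon^2s^{-2}\nabla V(a+\varepsilon q/s)$. By \eqref{weights}, the difference of the two sides of \eqref{scaled} is therefore a smooth function of $(\zeta,\varphi,\varepsilon)$ with values in $C^0_{\nu_--2}$. Its differential in $(\zeta,\varphi)$ at the origin is $\ddot\varphi-\nabla^2U_a(\bar q)\varphi$, which is onto with kernel $\J'\oplus\J^-$. The implicit function theorem gives $\LL_\varepsilon$.

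Two tangent vectors $\zeta_i+\varphi_i$ solve the same linearized equation, so their Wronskian is constant. It equals $\omega(\zeta_1,\zeta_2)+O(s^{\nu_++\nu_--1})$, which tends to zero. Hence $\LL_\varepsilon$ is Lagrangian.
\end{proof}

\section{Existence of minimal half expansive motions}

This section contains the proofs of Propositions \ref{propkappa} and \ref{propopt} and the construction of the solutions of Theorem \ref{thmA}. Their free-time minimality is proved in Section \ref{sec:free}.

\subsection{Lower bounds for the potential}

\begin{proof}[Proof of Proposition \ref{propkappa}]
We drop the index $K$ and write $n=|K|$. Define a symmetric operator $A$ by
\[
\langle A\psi,\psi\rangle=\sum_{i<j}m_im_j\frac{|\psi_{ij}|^2}{|b_{ij}|^3}.
\]
It acts on each of the $d$ coordinates of $\psi$ by the same operator of an $(n-1)$-dimensional space, the Wintner--Conley matrix (see \cite{AC}). We have $\nabla U(b)=-Ab=-U(b)b$ and
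\begin{equation}\label{hessian}
\langle\nabla^2U(b)\psi,\psi\rangle=-\langle A\psi,\psi\rangle+3\sum_{i<j}m_im_j\frac{(b_{ij}\cdot\psi_{ij})^2}{|b_{ij}|^5}.
\end{equation}
An infinitesimal rotation of $b$ is an eigenvector of the Hessian with eigenvalue $-U(b)$, so $\kappa_0\ge1$. Taylor's formula gives $\kappa_0\le\kappa$.

We now use the classical convexity of $U$ in the squared mutual distances. The tangent line inequality for $s\mapsto s^{-1/2}$ gives
\[
\frac1{|b_{ij}+\psi_{ij}|}\ge\frac1{|b_{ij}|}-\frac{2b_{ij}\cdot\psi_{ij}+|\psi_{ij}|^2}{2|b_{ij}|^3}.
\]
Summing over the pairs, we get $\kappa U(b)\le\lambda_{\max}(A)$. If $b$ lies in a hyperplane, $\lambda_{\max}(A)$ has an eigenvector $\psi$ with all $\psi_i$ normal to it. The last sum in \eqref{hessian} then vanishes, so $\kappa_0U(b)\ge\lambda_{\max}(A)$ and $\kappa=\kappa_0$. If $n\le d+1$ and $b$ lies in no hyperplane, the $d=n-1$ coordinates of $b$ form a basis of eigenvectors with eigenvalue $U(b)$. Then $\lambda_{\max}(A)=U(b)$ and $\kappa=1$.

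Finally, if $b$ is minimal, we have as in \cite{PT,Wu2}
\[
U(b+\psi)\ge U(b)\big(1+2\langle b,\psi\rangle+\|\psi\|^2\big)^{-1/2}\ge U(b)\big(1-\langle b,\psi\rangle-\tfrac12\|\psi\|^2\big).\qedhere
\]
\end{proof}

\begin{rem}\label{examples}
For Euler's configuration with masses $(1,m,1)$, the eigenvalues of $A$ are proportional to $m+\frac14$ and $m+2$. Thus $\kappa=(m+2)/(m+\frac14)$, which is at most $9/8$ exactly when $m\ge55/4$. Next take a regular $k$-gon of unit masses, $k\ge3$, with a mass $m$ at its center. At radius one, the eigenvalue of $A$ belonging to the configuration is at least $m$, while $\lambda_{\max}(A)\le m+C_k$. Hence $\kappa\to1$ as $m\to+\infty$. For $d\ge3$ this planar configuration is not minimal \cite{Mo90}.
\end{rem}

\subsection{Coercivity}

Assume $\kappa\le9/8$. Since $\dot\varphi-\varphi/2t=\sqrt t\,\frac{\mathrm d}{\mathrm dt}(\varphi/\sqrt t)$, the Cauchy--Schwarz inequality gives
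\begin{equation}\label{growth}
\|\varphi(t)\|\le\sqrt t\,\big(\|\varphi(1)\|+[\varphi]\sqrt{\log t}\big).
\end{equation}
By \eqref{kappa} and homogeneity,
\begin{equation}\label{Ppos}
P(t,\varphi)\ge\Big(\frac18-\frac\kappa9\Big)\frac{\|\varphi\|^2}{t^2}\ge0.
\end{equation}
The inequality $|w_0+w|^{-1}\ge|w_0|^{-1}-|w|\,|w_0|^{-2}$, applied with $w_0=a_{ij}t\ne0$, gives
\begin{equation}\label{Vbound}
V(at+r+\varphi)-V(at)\ge-Ct^{-2}\big(t^{2/3}+\|\varphi\|\big).
\end{equation}
So $\A$ is well defined with values in $(-\infty,+\infty]$, and
\begin{equation}\label{coercive}
\A(\varphi)\ge\frac12[\varphi]^2+\Big(\frac18-\frac\kappa9\Big)\int_1^{+\infty}\frac{\|\varphi\|^2}{t^2}\ud t-C\big(1+[\varphi]\big).
\end{equation}
It is not identically $+\infty$. Indeed, a path can leave $x^0$ as $x^0+(t-1)^{2/3}w$ with $w\in\Omega$, continue in the connected set $\Omega$, and agree with $at+r(t)$ for large $t$.

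\subsection{Weak lower semicontinuity}

Let $[\varphi_n]$ be bounded. Along a subsequence, $\varphi_n\to\varphi$ locally uniformly and $\dot\varphi_n-\varphi_n/2t$ converges weakly in $L^2$. Hence $[\varphi]\le\liminf[\varphi_n]$. By \eqref{growth}--\eqref{Vbound}, the remaining integrands are bounded below by a fixed integrable function, and Fatou's lemma applies. Thus $\A(\varphi)\le\liminf\A(\varphi_n)$. With \eqref{coercive}, this shows that the set of minimizers of $\A$ is nonempty, and compact for locally uniform convergence.

\subsection{Absence of collisions and asymptotic estimates}\label{sec:asym}

Let $\varphi$ be a minimizer. By \eqref{null}, $x=at+r+\varphi$ minimizes the action on every compact interval, with fixed ends and duration. By Theorem \ref{marchal}, it is a collisionless solution for $t>1$. By \eqref{growth}, $\varphi=O(\sqrt{t\log t})$. So Lemma \ref{bootstrap} applies with $\nu=\nu_+$, and the term $t^{1/2}\log t$ cannot occur. This proves \eqref{expansion}. Since $\dot x\to a$ and $U(x)\to0$, the energy is $\|a\|^2/2$.

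\begin{proof}[Proof of Proposition \ref{propopt}]
We may assume $\nu>0$. Choose $\nu'\in(\nu,\sigma)$, not the real part of an exponent. On the open set of $\varphi\in C^2_{\nu'}$ that give collisionless paths, the map
\[
\varphi\mapsto\ddot\varphi+\ddot r-\nabla U(at+r+\varphi)\in C^0_{\nu'-2}
\]
is smooth. By Lemma \ref{linear} it is a submersion. Each eigenvalue of $Q$ contributes at most one exponent with real part below $\nu'$, and the smallest contributes none. The zero set is therefore a manifold of dimension less than $\dim\X$. For each $k$, the solutions with $\|\varphi\|_{C^2_\nu}\le k$ and all mutual distances at least $1/k$ form a compact subset of it, by Ascoli's theorem. The smooth map $\varphi\mapsto x(1)$ sends each of these subsets to a null set.
\end{proof}

\section{Existence of a collisionless Lagrange--Euler connection}\label{sec:connection}

In this section $N=3$, $a=0$, and $b$ is Euler's configuration with the second body in the middle. Connections between the Lagrange and Euler rest points, with double collisions regularized, are a classical subject; see Moeckel \cite{Mo83,Mo89}. We need one without collisions, for all masses, along which the invariant manifolds cross. We give a complete proof.

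\subsection{The regularized flow}

Motions of three bodies with zero angular momentum are planar. Following Waldvogel \cite{Wald}, we write the sides of the triangle as $l_i=|x_{jk}|=\alpha_j^2+\alpha_k^2$, where $(i,j,k)$ is a cyclic permutation. The oriented area is $|\alpha|\alpha_1\alpha_2\alpha_3$. Thus $\alpha_i=0$ means that body $i$ lies between the other two, and a double collision means that two of the $\alpha_i$ vanish. Let $p$ be the momentum conjugate to $\alpha$. By the half-angle formulas, the energy $H$ satisfies
\[
\mathcal K:=l_1l_2l_3H=\sum_i\frac{l_i}{8m_i}\Big(|\alpha|^2p_i^2+(\alpha\times p)_i^2\Big)-\sum_im_jm_k\,l_jl_k.
\]
On $\{\mathcal K=0,\ \alpha\ne0\}$, the Hamiltonian field of $\mathcal K$ divided by $|\alpha|^3$ is invariant under the scaling $(\alpha,p)\mapsto(\lambda\alpha,p)$. It defines an analytic flow on the quotient, a four-dimensional manifold $\mathcal N$ which we identify with $\{\mathcal K=0,\ |\alpha|=1\}$. Put
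\[
\hat x=\frac x{\|x\|},\qquad v=\frac{\langle x,\dot x\rangle}{\|x\|^{1/2}}=\frac{\alpha\cdot p}{2\|x\|^{1/2}}.
\]
Away from collisions, the flow is a time change of the reduced McGehee flow \cite{McG}. With $'=\|x\|^{3/2}\,\mathrm d/\mathrm dt$ we have
\begin{equation}\label{mcgehee}
v'=\tfrac12\|\hat x'\|^2,\qquad v^2+\|\hat x'\|^2=2U(\hat x),\qquad \frac{\mathrm d}{\mathrm dt}\|x\|^{3/2}=\tfrac32v.
\end{equation}
We use the following properties.

\begin{itemize}
\item[(a)] The function $v$ is strictly increasing along nonconstant orbits. The finitely many rest points lie over the central configurations and have $v^2=2U(\hat x)$. This follows from \eqref{mcgehee}, since collisions are isolated along orbits.

\item[(b)] The sets $\{|v|\le C\}$ are compact. Indeed, the kinetic part of $\mathcal K$ plus $(\alpha\cdot p)^2$ is positive definite in $p$ for every unit $\alpha$. By (a), a forward orbit on which $v$ is bounded converges to a rest point.

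\item[(c)] The set $\{\alpha_i=p_i=0\}$ is invariant, because $\mathcal K$ is even in $(\alpha_i,p_i)$. Where $\alpha_i=0$, the derivative $\partial\mathcal K/\partial p_i$ is a positive multiple of $p_i$. Hence an orbit not contained in $\{\alpha_i=0\}$ can only cross this set transversally.

\item[(d)] The rest points with $v>0$ are hyperbolic. At a Lagrange point, the unstable manifold is two-dimensional, has real eigenvalues, and projects locally diffeomorphically to the sphere of shapes. At an Euler point it is a curve in the invariant collinear set, and its two branches leave the Euler shape in opposite directions. These facts are classical; see \cite{Mo89,MMS}.
\end{itemize}

Let $\mathsf L$ be the rest point with $v>0$ over $(1,1,1)/\sqrt3$. Let $\mathsf E$ be the one over the shape of $b$, with $\alpha_2=0$ and $\alpha_1,\alpha_3>0$.

\subsection{Absence of collisions and crossing of the invariant manifolds}

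\begin{prop}\label{connection}
There is an orbit from $\mathsf L$ to $\mathsf E$ contained in $\{\alpha_1>0,\ \alpha_3>0\}$, and hence free of collisions, with the following property. Near each of its points, the sheet of $W^s(\mathsf E)$ containing it is a regular level set $\{F=0\}$. Moreover, $W^u(\mathsf L)$ has local coordinates $(\theta,\tau)$, where $\tau$ is the flow time, in which $F$ has the sign of $\theta-\theta_*$.
\end{prop}

\begin{proof}
Take a small analytic circle in $W^u(\mathsf L)$, transverse to the flow, whose projection winds once around the equilateral shape. Parametrize it by $\theta\in\R/2\pi\mathbb Z$, and consider the forward orbits of its points. Along them $v>v(\mathsf L)$, so by \eqref{mcgehee} they never pass over an equilateral shape. Hence
\[
w=(\alpha_1^2-\alpha_2^2)+\mathrm i\,(\alpha_3^2-\alpha_2^2)
\]
never vanishes on them. Let $\psi(\tau,\theta)$ be a continuous determination of $\arg\big(w/w(\mathsf E)\big)$, for $\theta\in\R$. We orient the circle so that $\psi(\tau,\theta+2\pi)=\psi(\tau,\theta)+2\pi$.

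Let $\mathcal C$ be the compact set of shapes where $w$ is a nonnegative multiple of $w(\mathsf E)$. Both the real and the imaginary part of $w(\mathsf E)$ are positive. So $\mathcal C$ is disjoint from the set $\mathcal S_0=\{\alpha_1\alpha_3=0\}$, which contains all collisions. Choose $\bar v$ larger than the values of $v$ at the rest points, with $\bar v^2>2U(\hat x)$ on $\mathcal C$.

Stop each orbit at the first time $\tau_\theta\le+\infty$ at which it reaches $\mathcal S_0$ or $\{v=\bar v\}$. If $\tau_\theta=+\infty$, the orbit converges to an Euler rest point, by (b). Let $\Psi(\theta)$ be the value of $\psi$ at $\tau_\theta$, or its limit. Then $\Psi(\theta+2\pi)=\Psi(\theta)+2\pi$. We examine $\Psi$ near a given $\theta_0$.

\emph{Case 1: $\tau_{\theta_0}<+\infty$.} The stopping shape is not in $\mathcal C$, so $\Psi(\theta_0)\notin2\pi\mathbb Z$. By (a) and (c), $\tau_\theta$ and $\Psi$ are continuous at $\theta_0$.

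\emph{Case 2: the orbit never stops and tends to a rest point other than $\mathsf E$.} This point lies in $\{\alpha_i=p_i=0\}$ with $i=1$ or $3$, and so do its unstable branches. All rest points with $v>0$ in that set have the same value of $v$, so both branches reach $v=\bar v$ in finite time. For $\theta$ close to $\theta_0$, the orbit comes close to the rest point. It then either converges to it or follows one of the branches up to $v=\bar v$. From a fixed time on, until it stops, it therefore stays near $\mathcal S_0$ and avoids $\mathcal C$. Thus $\Psi(\theta)$ and $\Psi(\theta_0)$ lie in the same component of $\R\setminus2\pi\mathbb Z$.

\emph{Case 3: the orbit never stops and tends to $\mathsf E$.} Now $\Psi(\theta_0)\in2\pi\mathbb Z$. Let $F$ be an analytic defining function of the local stable manifold of $\mathsf E$. Let $F(\theta)$ be its value on the orbit of $\theta$ at a fixed large time. If $F(\theta)=0$, then $\Psi(\theta)=\Psi(\theta_0)$. Otherwise, for $\theta$ close to $\theta_0$, the orbit follows the unstable branch of $\mathsf E$ selected by the sign of $F(\theta)$.

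Until it stops, each branch lies over the arc $\{\alpha_2=0,\ \alpha_1,\alpha_3\ge0\}$. On this arc $\arg w$ is strictly monotone and ranges over $[0,\pi/2]$. A branch cannot return over the shape of $\mathsf E$, because $v>v(\mathsf E)$ on it. It stops in finite time, as in Case 2, and its stopping point is stable under perturbation, as in Case 1. So, after possibly changing the sign of $F$,
\[
|\Psi(\theta)-\Psi(\theta_0)|<\pi,\qquad \operatorname{sgn}\big(\Psi(\theta)-\Psi(\theta_0)\big)=\operatorname{sgn}F(\theta).
\]

The three cases show that $\Psi$ is locally bounded and that $\{\Psi<0\}$ and $\{\Psi>0\}$ are open. Hence $\theta_*=\sup\{\theta:\Psi(\theta)<0\}$ is finite and $\Psi(\theta_*)=0$, so $\theta_*$ is in Case 3. The analytic function $F(\theta)$ is nonnegative to the right of $\theta_*$, and takes negative values arbitrarily close to it on the left. It therefore has the sign of $\theta-\theta_*$ near $\theta_*$. Transporting $F$ by the flow completes the proof.
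\end{proof}

\subsection{The solutions near the two ends}

Assume from now on that $\kappa_0(b)\ge9/8$. The matrix $A$ has eigenvalues $U(b)$ and $\kappa_0U(b)$. By \eqref{hessian}, the Hessian is $-A$ in the directions normal to the line of $b$, and $2A$ along it. So every exponent has real part equal to $1/2$, at most $1/3$, or at least $2/3$.

The orbit of Proposition \ref{connection} converges exponentially at both ends. By \eqref{mcgehee}, the corresponding $\hat x$ and $v$ converge exponentially as well, and $\|x\|^{3/2}$ is asymptotically linear in time. After a translation of time and a rotation, we obtain a planar solution $u:(0,+\infty)\to\Omega$ with zero energy and zero angular momentum such that
\[
u(s)=\beta_cc\,s^{2/3}+O(s^{2/3+\delta})\quad(s\to0),\qquad u(s)=r(s)+O(s^{2/3-\delta})\quad(s\to+\infty).
\]
Here $\delta>0$, $c$ is a normalized equilateral configuration, and $\beta_c^3=\frac92U(c)$. By Lemma \ref{bootstrap}, $u-r\in C^2_{\nu_+}$ on $[1,+\infty)$. The rescaled solutions $u_\lambda(s)=\lambda^{-2/3}u(\lambda s)$ have the same properties.

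\begin{lem}\label{ejection}
Let $\delta$ be small and let $\eta>0$. After replacing $u$ by $u_\lambda$, for any small enough $\lambda$, the following holds. For $z$ near $z_*=u(1)$ there is a smooth family of solutions $u(\cdot;z)$ on $(0,1]$ with $u(1;z)=z$, $u(\cdot;z_*)=u$ and
\[
\|u(\cdot;z)-\beta_cc(z)s^{2/3}\|_{C^2_{2/3+\delta}}\le\eta.
\]
Here $c(z)$ is a normalized equilateral configuration depending smoothly on $z$. The manifold $\Lambda=\{(z,\dot u(1;z))\}$ is locally invariant under rotations and has zero angular momentum, and $H|_\Lambda$ has nonzero differential.
\end{lem}

\begin{proof}
At $c$ we have $A=U(c)\,\mathrm{Id}$. By \eqref{hessian} and the infinitesimal rigidity of a triangle, the operator $Q$ of $c$ equals $-2/9$ on the tangent space to the rotation orbit, which has dimension $2d-3$. It is larger than $-2/9$ on the three-dimensional orthogonal complement. So exactly three exponents $\lambda_j$ exceed $2/3$. Let $w_j$ be the corresponding eigenvectors, and take $2/3+\delta<\min\lambda_j$.

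By Lemma \ref{linear} on $(0,1]$ and the implicit function theorem, the solutions $\beta_cc\,s^{2/3}+\varphi$ with $\varphi$ small in $C^2_{2/3+\delta}$ form a three-dimensional manifold tangent to the fields $s^{\lambda_j}w_j$. Letting $c$ vary in its rotation orbit gives a manifold of dimension $2d$, on which evaluation at $s=1$ is a local diffeomorphism. It contains $u_\lambda$, for which $\varphi$ has norm $O(\lambda^\delta)$. The angular momentum is constant and $O(s^{1/3})$, so it vanishes. Finally, one of the tangent fields is $s^{4/3}c$, and the derivative of $H$ along it is $\frac89\beta_c+\frac29\beta_c\ne0$.
\end{proof}

Let $\mathcal R$ be the space of Jacobi fields $\Xi u$, with $\Xi\in\mathfrak{so}(d)$. Let $Y=\frac23u-s\dot u$ be the Jacobi field generated by rescaling.

\begin{lem}\label{choice}
We have $Y\notin\mathcal R$, and there is a Lagrangian space $\J\supset\J^-$ of Jacobi fields along $u$ with $\J\cap(\mathcal R\oplus\R Y)=\{0\}$.
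\end{lem}

\begin{proof}
Write $u=u_1e_1+u_2e_2$, where $e_1,e_2\in\R^d$ are orthonormal and $e_1$ spans the line of $b$. Both $u_1$ and $u_2$ solve $\ddot w=-A(s)w$, where $A(s)$ is the $2\times2$ Wintner--Conley matrix of $u(s)$. The exponents of this equation are $1/3$, $2/3$, and two with real part $1/2$. As in \eqref{duality}, its solutions in $C^2_{\nu_-}$ form a line, whose $\omega$-orthogonal is the space of solutions in $C^2_{\nu_+}$. That space does not contain $u_1$. But $\omega(u_1,u_2)=0$, since this is the angular momentum, and $u_2\not\equiv0$. Therefore
\begin{equation}\label{u2}
u_2\ne O(s^{\nu_-}).
\end{equation}

Suppose that $\mu Y+\Xi u\in\J^-$. Since $Y=O(s^{\nu_+})$, we get $\Xi e_1=0$. Then $\Xi u=u_2\,\Xi e_2$ is orthogonal to the plane containing $Y$, and \eqref{u2} forces $\Xi u=0$. If $\mu\ne0$, then $\frac{\mathrm d}{\mathrm ds}(s^{-2/3}u_2)=O(s^{\nu_--5/3})$. Integrating from $+\infty$ contradicts \eqref{u2}. Thus $Y\notin\mathcal R$, and $\mathcal R\oplus\R Y$ meets $\J^-$ trivially.

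The space $\mathcal R\oplus\R Y$ is isotropic, because all rotations and rescalings of $u$ have zero angular momentum. Its intersection with $\J^+$ therefore embeds as an isotropic subspace of the symplectic space $\J^+/\J^-$. Choose a Lagrangian subspace of the quotient that meets it trivially, and let $\J$ be its preimage.
\end{proof}

\subsection{The local degree}

The focal times of a Lagrangian space of Jacobi fields are isolated. So we can choose $\lambda$ in Lemma \ref{ejection} such that, after rescaling, no nonzero element of $\J$ vanishes at $s=1$. The manifold $\LL=\LL_0$ of Lemma \ref{terminal} is then a graph $\{(z,-\nabla\Phi(z))\}$ near $z_*$.

\begin{prop}\label{degree}
The map $Z(z)=\dot u(1;z)+\nabla\Phi(z)$ has an isolated zero at $z_*$, with local degree $\pm1$.
\end{prop}

\begin{proof}
We work near the state $(u(1),\dot u(1))$, whose configuration is not collinear. The states with zero angular momentum form a manifold $\mathcal P$ of dimension $2d+3$, with tangent space $\mathcal R^\omega$. The map $\varpi=(\alpha,p):\mathcal P\to\R^6$ is a submersion whose fibers are the rotation orbits. By Lemma \ref{ejection}, $\Lambda=\varpi^{-1}(\Lambda')$ locally, for a three-dimensional manifold $\Lambda'$.

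Since $\J\cap\mathcal R=\{0\}$, the manifold $\LL$ is transverse to $\mathcal P$, and $\varpi$ embeds $\LL\cap\mathcal P$ onto a three-dimensional manifold $\LL'$. By Lemma \ref{choice}, $\varpi_*Y$ is not tangent to $\LL'$. The solutions starting on $\LL\cap\mathcal P$ have zero energy, and their orbits in $\mathcal N$ tend to $\mathsf E$ while staying uniformly close to the connection. Extend $F$ to a smooth function on a neighbourhood in $\R^6$, scale invariant on $\{H=0\}$. Then $\LL'$ is a hypersurface of the four-dimensional manifold $\{H=F=0\}$, to which $\varpi_*Y$ is tangent. So there is a function $\chi$ such that
\[
\LL'=\{H=F=\chi=0\},\qquad \mathrm d\chi(\varpi_*Y)\ne0.
\]

The surface $\Lambda'\cap\{H=0\}$ projects continuously into $W^u(\mathsf L)$. The projection is injective: two states with the same image differ by a scaling, and both left total collision exactly one unit of time earlier. By invariance of domain, $(\theta,\tau)$ are topological coordinates on this surface. The function $F$ has the sign of $\theta-\theta_*$. The curve $\theta=\theta_*$ consists of the states of the $u_\lambda$ at $s=1$, and is tangent to $\varpi_*Y$. Along it, $\chi$ therefore has the sign of $\pm(\tau-\tau_*)$, where $\tau_*$ corresponds to $u$. The linear homotopy from $(F,\chi)$ to $(\theta-\theta_*,\pm(\tau-\tau_*))$ vanishes only at $(\theta_*,\tau_*)$. Since $H$ is a coordinate on $\Lambda'$, the map $(H,F,\chi)|_{\Lambda'}$ has an isolated zero of degree $\pm1$.

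Choose $\varrho:\mathcal P\to\R^{2d-3}$, vanishing on $\LL\cap\mathcal P$, such that $(\varpi,\varrho)$ is a chart. Then $((H,F,\chi)\circ\varpi,\varrho)$ restricted to $\Lambda$ also has an isolated zero of degree $\pm1$. This map and $(x,\dot x)\mapsto\dot x+\nabla\Phi(x)$ are two submersions of $\mathcal P$ with the same zero set $\LL\cap\mathcal P$. They therefore differ by a continuous invertible matrix factor. The restriction of the second one to $\Lambda$ is $Z$.
\end{proof}

\section{Existence of half expansive motions with Euler clusters}\label{sec:gluing}

We now prove Theorem \ref{thmB}. Call a cluster \emph{exceptional} if it has three bodies and $\kappa(b^K)\ge9/8$. By Proposition \ref{propkappa}, $b^K$ is then an Euler configuration with $\kappa_0(b^K)\ge9/8$. If there is no exceptional cluster, Section \ref{sec:asym} already gives the result. Otherwise, let $\X^e$ be the sum of the spaces $\X_K$ of the exceptional clusters, and let $\X^o$ be its orthogonal complement. The superscripts $e$ and $o$ denote components.

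\subsection{The terminal condition}

Apply Section \ref{sec:connection} to each exceptional cluster, with $\eta$ to be fixed in Lemma \ref{tail}. For $z=(z^K)\in\X^e$ near $z_*=(z^K_*)$, put
\[
q_z(s)=\sum_{K\text{ exceptional}}u_K(s;z^K)+r^o(s),\qquad Z(z)=\big(Z_K(z^K)\big)_K.
\]
Each $q_z$ solves $\ddot q=\nabla U_a(q)$, and $z_*$ is an isolated zero of $Z$ of degree $\pm1$.

On $\X^o$ we have $Q>-1/4$. The Jacobi fields in $C^2_{\nu_-}$ with values in $\X^o$ are the fields $s^\Gamma w$, where $\Gamma=\frac12-(\frac14+Q|_{\X^o})^{1/2}$, and they form a Lagrangian space. Apply Lemma \ref{terminal} to $\bar q=q_{z_*}$ and to the direct sum of this space and the spaces $\J_K$, taking $\J'$ to be a direct sum as well. We obtain
\begin{equation}\label{Phi}
\LL_\varepsilon=\operatorname{graph}(-\nabla\Phi_\varepsilon),\qquad \Phi_0=\sum_K\Phi_K+\Phi^o,
\end{equation}
with $\Phi_\varepsilon$ smooth in $\varepsilon$. Moreover $\nabla\Phi^o(r^o(1))=-\dot r^o(1)$ and $\nabla^2\Phi^o(r^o(1))=-\Gamma$.

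For large $T$, let $\varepsilon=T^{-1/3}$. The substitution $x=at+y$, $y(t)=T^{2/3}q(t/T)$ turns \eqref{newton} into \eqref{scaled}. It therefore suffices to find a collisionless solution on $[1,T]$ with $x(1)=x^0$ and
\begin{equation}\label{bc}
T^{1/3}\dot y(T)+\nabla\Phi_\varepsilon\big(T^{-2/3}y(T)\big)=0.
\end{equation}
Such a solution continues without collisions for all $t\ge T$, with $y-r=O(t^{\nu_+})$. Lemma \ref{bootstrap} then gives the remainder stated in Theorem \ref{thmB}.

\subsection{Convexity at large times}

Let $(a,\tilde b)$ be the profile obtained by replacing each exceptional $b^K$ with the equilateral configuration $c^K$ from which $u_K$ starts. Denote its objects by $\tilde r$, $\tilde\kappa$ and $\tilde\A$. Then $\tilde\kappa<9/8$. Let $M$ be the compact set of minimizers of $\tilde\A$ with initial configuration $x^0$. By \eqref{coercive}, there is $\rho$ such that
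\begin{equation}\label{rho}
\|\dot\varphi\|_{L^2}\le\rho,\qquad \|\varphi(t)\|\le\rho\sqrt t\qquad\text{for all }\varphi\in M.
\end{equation}

Put $r_{T,z}(t)=T^{2/3}q_z(t/T)$. By Lemma \ref{ejection}, $r_{T,z}\to\tilde r$ in $C^2_{loc}$ as $(T,z)\to(+\infty,z_*)$. Given $T_0$, consider the paths $y=r_{T,z}+\varphi$ on $[T_0,T]$ such that
\[
y(T_0)=\xi,\qquad y^e(T)=T^{2/3}z,
\]
where $\|\xi-\tilde r(T_0)\|\le(\rho+1)\sqrt{T_0}$. The second condition means $\varphi^e(T)=0$. On these paths define
\[
I_T(y)=\int_{T_0}^T\Big(\frac12\|\dot y\|^2+U(at+y)\Big)\ud t+T^{1/3}\Phi_\varepsilon\big(T^{-2/3}y(T)\big).
\]
For $T=+\infty$ we take $y=\tilde r+\varphi$ with $y(T_0)=\xi$ and $\dot\varphi\in L^2$, and let $I_\infty$ be the part of $\tilde\A$ over $[T_0,+\infty)$.

\begin{lem}\label{tail}
If $\eta$ is small, there are $R\ge\rho$ and $T_0$ with the following properties, for $T=+\infty$ and for all large $T$ and all $z$ near $z_*$. The functional $I_T$ has exactly one critical point $y_T$ in the ball $\|\dot\varphi\|_{L^2}\le R$. It depends smoothly on $(\xi,z)$, and $at+y_T$ is a collisionless solution. Moreover:
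\begin{itemize}
\item[(i)] $\dot y_T(T_0)\to\dot y_\infty(T_0)$ as $(T,z)\to(+\infty,z_*)$, uniformly in $\xi$.
\item[(ii)] For finite $T$, the $o$-component of \eqref{bc} holds. The critical value $S_T(\xi,z)$ satisfies $\nabla_\xi S_T=-\dot y_T(T_0)$, and $T^{-1/3}\nabla_zS_T$ is the $e$-component of the left side of \eqref{bc}.
\item[(iii)] $T^{-1/3}\nabla_zS_T\to Z(z)$ as $T\to+\infty$, uniformly in $(\xi,z)$.
\end{itemize}
\end{lem}

\begin{proof}
We take $T\ge2T_0$ so large, and $z$ so close to $z_*$, that $\|\varphi(T_0)\|\le(\rho+2)\sqrt{T_0}$. In the ball we then have $\|\varphi(t)\|\le(\rho+2+R)\sqrt t$. For given $R$ and large $T_0$, this is small compared with $t^{2/3}$. So the paths are collisionless and $I_T$ is smooth. For $T=+\infty$, smoothness follows from \eqref{hardy}, because the derivatives of order $k\ge2$ of the potential are $O(t^{-2-2(k-2)/3})$.

\emph{Convexity.} Admissible variations satisfy $\psi(T_0)=0$ and $\psi^e(T)=0$. Let $\hat Q$ be equal to $-2/9$ on $\X^e$ and to $Q$ on $\X^o$. For any $\eta'>0$, if $\eta$ is small and $T_0$ is large, the second variation is at least
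\[
\int_{T_0}^T\Big(\|\dot\psi\|^2+\frac{\langle(\hat Q-\eta')\psi,\psi\rangle}{t^2}\Big)\ud t-\frac{\langle(\Gamma+\eta')\psi(T),\psi(T)\rangle}T.
\]
The boundary term is absent when $T=+\infty$. For finite $T$, extend $\psi$ to $t>T$ by $(t/T)^\Gamma\psi(T)$. An integration by parts gives
\[
\int_T^{+\infty}\Big(\|\dot\psi\|^2+\frac{\langle\hat Q\psi,\psi\rangle}{t^2}\Big)\ud t=-\frac{\langle\Gamma\psi(T),\psi(T)\rangle}T.
\]
Since $\hat Q\ge-\frac29\tilde\kappa$, inequality \eqref{hardy} bounds the second variation below by $(1-\frac89\tilde\kappa-5\eta')\|\dot\psi\|_{L^2}^2$. We fix $\eta'$, and then $\eta$, so that this is at least $\vartheta\|\dot\psi\|_{L^2}^2$, where $\vartheta=\frac12(1-\frac89\tilde\kappa)>0$.

\emph{Existence.} The first variation is
\begin{multline*}
\int_{T_0}^T\Big(\langle\dot\varphi,\dot\psi\rangle+\big\langle\nabla U_a(y)-\nabla U_a(r_{T,z})+\nabla V(at+y),\psi\big\rangle\Big)\ud t\\
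+\big\langle\dot r_{T,z}(T)+T^{-1/3}\nabla\Phi_\varepsilon(T^{-2/3}y(T)),\psi(T)\big\rangle.
\end{multline*}
For $T=+\infty$, we replace $r_{T,z}$ by $\tilde r$ and omit the last term. Let $\varphi_0$ have the prescribed value at $T_0$, be affine on $[T_0,2T_0]$, and vanish from $2T_0$ on. At $\varphi_0$, the integral is at most $C(\rho+2)\|\dot\psi\|_{L^2}$ in absolute value, with $C$ independent of $R$, $T_0$ and $T$. Since $\psi(T)\in\X^o$, \eqref{Phi} shows that the last term is
\[
O(T^{-1/3}\varepsilon)\,\|\psi(T)\|=O(T^{-1/6})\,\|\dot\psi\|_{L^2}.
\]
By convexity, the minimizer of $I_T$ on the ball is within distance $C'(\rho+2)/\vartheta$ of $\varphi_0$. Choose $R>(\rho+2)(1+C'/\vartheta)$, and then $T_0$. The minimizer is interior, and it is the only critical point in the ball. The implicit function theorem gives the smooth dependence. The first variation formula gives (ii).

\emph{Limits.} Let $(T,z,\xi)$ run through a sequence converging to $(+\infty,z_*,\xi_\infty)$. By the equation and the bound on $\varphi$, a subsequence of the $y_T$ converges in $C^1_{loc}$ to a solution $\tilde r+\varphi$ with $\|\dot\varphi\|_{L^2}\le R$. Compactly supported variations are dense, so this is a critical point of $I_\infty$. By uniqueness it is $y_\infty$, which proves (i).

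Finally, $\varphi=O(t^{1/2})$ and $\ddot\varphi=O(t^{-3/2})$ uniformly, so $\dot\varphi(T)=O(T^{-1/2})$. Hence
\[
T^{-2/3}y_T(T)=q_z(1)+O(T^{-1/6}),\qquad T^{1/3}\dot y_T(T)=\dot q_z(1)+O(T^{-1/6}).
\]
Now (iii) follows from (ii) and \eqref{Phi}.
\end{proof}

\subsection{Reduction to finite dimension}

Since $x^0\in\Omega$, the motions given by $M$ stay in a compact subset of $\Omega$ on $[1,T_0]$. They have the same energy, so their speeds are uniformly bounded there. We use Morse's method of broken solutions. Choose a fine partition $1=t_0<t_1<\dots<t_m=T_0$, and put
\[
\widehat M=\{(y(t_1),\dots,y(t_m)):\ y=\tilde r+\varphi,\ \varphi\in M\}\subset\X^m.
\]
Let $\xi=(\xi_1,\dots,\xi_m)$ be near this compact set, and put $\xi_0=x^0-a$. The points $at_{j-1}+\xi_{j-1}$ and $at_j+\xi_j$ are joined on $[t_{j-1},t_j]$ by a short collisionless solution, which depends smoothly on its ends. When $\xi\in\widehat M$, it is the arc of the minimizer.

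Continue this broken solution by the path $y_\infty$ starting at $\xi_m$, and let $g(\xi)$ be the value of $\tilde\A$ on the result. By \eqref{rho} and Lemma \ref{tail}, the path obtained from a point of $\widehat M$ is the corresponding minimizer. So $g$ is smooth and $g\ge\min\tilde\A$, with equality exactly on $\widehat M$. By Sard's theorem, a suitable sublevel set of $g$ in a neighbourhood of $\widehat M$ is a nonempty compact manifold with boundary $D$, with $\nabla g$ pointing strictly outwards on $\partial D$.

For finite $T$, continue instead by $y_T$, and define
\[
G_T(\xi,z)=\int_1^{T_0}\Big(\frac12\|\dot y\|^2+U(at+y)\Big)\ud t+S_T(\xi_m,z).
\]
The components of both $\nabla g$ and $\nabla_\xi G_T$ are the velocity jumps $\dot y(t_j^-)-\dot y(t_j^+)$ of the respective paths. By Lemma \ref{tail}(ii), a critical point of $G_T$ thus gives a collisionless solution on $[1,T]$ that starts at $x^0$ and satisfies \eqref{bc}.

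By Lemma \ref{tail}(i), we can choose a closed ball $B$ around $z_*$, containing no other zero of $Z$, such that
\begin{equation}\label{inward}
\langle\nabla_\xi G_T,\nabla g\rangle>0\quad\text{on }\partial D\times B\text{ for all large }T.
\end{equation}
By Lemma \ref{tail}(iii), $Z$ is a uniform limit of gradients, so $Z=\nabla f$ on $B$. In particular, $\{z_*\}$ is the maximal invariant set of the flow of $-Z$ in $B$.

\subsection{Existence of critical points}

We use the following facts about the Conley index \cite{Conley,McCord}. It is constant along a homotopy of vector fields with a common isolating neighbourhood. The index of a product flow is the smash product of the indices. The empty set has trivial index. The Euler characteristic of the index of an isolated invariant zero is, up to sign, its local degree.

On $D\times B$ consider the vector fields
\[
X_T=-\big(\nabla_\xi G_T,\ T^{-1/3}\nabla_zG_T\big),\qquad X_\infty=-(\nabla g,\ Z).
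\]
We claim that for large $T$ the set $D\times B$ is an isolating neighbourhood for every convex combination of $X_T$ and $X_\infty$. By \eqref{inward}, a backward orbit through $\partial D\times B$ leaves the set. Suppose that complete orbits contained in $D\times B$ touched $D\times\partial B$ for a sequence $T\to+\infty$. By Lemma \ref{tail}(iii), a subsequence of their $z$-components would converge to a complete orbit of $-Z$ in $B$ touching $\partial B$. There is no such orbit, which proves the claim.

So $X_T$ and $X_\infty$ have the same index in $D\times B$. The flow of $-\nabla g$ enters $D$, so the rational homology of this index is $H_*(D)\otimes CH_*(z_*)$, where $CH_*(z_*)$ is the homology index of $z_*$ for $-Z$. The first factor is nonzero because $D\ne\emptyset$. The second is nonzero because its Euler characteristic is $\pm1$, by Proposition \ref{degree}. Hence $X_T$ has a complete orbit in $D\times B$. The function $G_T$ decreases strictly along nonconstant orbits of $X_T$, so it has a critical point in $D\times B$.

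We have obtained a solution with the required properties for every large $T$. Its exceptional clusters are nearly equilateral throughout $[T_0,T]$, and tend to collinear shapes as $t\to+\infty$. A single solution cannot do this for arbitrarily large $T$, so there are infinitely many. This proves Theorem \ref{thmB}. Corollary \ref{corB} follows, since every central configuration of two bodies is minimal. \qed

\section{Free-time minimization property}\label{sec:free}

It remains to prove the assertions on minimality in Theorem \ref{thmA} and Corollary \ref{corA}.

Let $x$ be the motion of Section \ref{sec:asym}, with energy $h=\|a\|^2/2$. Suppose that some curve joins $x(t_1)$ to $x(t_2)$ in time $t_2-t_1+\tau$ and lowers $\int(L+h)\ud t$ by a positive amount. Substitute it for $x|_{[t_1,t_2]}$. To restore the total duration, run through the arc $x|_{[T,2T]}$ in time $\lambda T$, where $\lambda=1-\tau/T$ and $T$ is large. On this arc $\frac12\|\dot x\|^2=U+h$ is bounded independently of $T$. So the change of speed raises $\int(L+h)\ud t$ by
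\[
(\lambda+\lambda^{-1}-2)\int_T^{2T}(U+h)\ud t=O(1/T).
\]
For large $T$ we get a curve with the same ends and duration as $x|_{[t_1,2T]}$ and with smaller action. This contradicts Section \ref{sec:asym}. Hence $x$ is a free-time minimizer.

Conversely, suppose that $\kappa_0>9/8$ and that a solution $x$ has profile $(a,b)$. Then $t^2\nabla^2U(x(t))\to Q$, and $Q$ has a unit eigenvector $w$ with eigenvalue $\mu<-1/4$. Since Hardy's constant is optimal, there is $\zeta\in C_c^\infty(0,+\infty)$ with
\[
\int_0^{+\infty}\Big(\dot\zeta^2+\mu\frac{\zeta^2}{t^2}\Big)\ud t<0.
\]
The second variation of the action at $x$ in the direction $\sqrt T\,\zeta(t/T)w$ tends to this number as $T\to+\infty$. So $x$ is not a minimizer. This completes the proof of Theorem \ref{thmA}.

The first assertion of Corollary \ref{corA} now follows from Proposition \ref{propkappa}. For the second, take $a=0$, $\kappa\le9/8$ and $x^0=r(1)$. Then $V=0$, and \eqref{Ppos} gives $\A\ge0=\A(0)$. So $r$ is a free-time minimizer on $[1,+\infty)$, and by scaling on $(0,+\infty)$. If $\kappa_0>9/8$ it is not, by the preceding paragraph. \qed

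\end{document}
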